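# An elementary proof of bubbling convergence for α-Yang–Mills–Higgs fields with free boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ai, Song and Zhu proved that, on a Riemann surface with boundary, α-Yang–Mills–Higgs fields of bounded energy subconverge as α → 1 to a Yang–Mills–Higgs field, up to gauge and the bubbling of harmonic spheres and discs. We give a short proof whose only elliptic input is the $L^p$ inequality for $\bar\partial$ in the plane. The connection is recovered from its curvature by one integration, and the free boundary condition is turned into a reality condition. No Coulomb gauge, Fermi coordinates or regularity theory for weakly harmonic maps is needed.

## 1. Introduction

Yang–Mills–Higgs (YMH) theory couples a connection to a section of a fiber bundle. It contains both Yang–Mills connections and harmonic maps, and over a surface it inherits from the latter a loss of compactness by bubbling.

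Let $\Sigma$ be a compact connected Riemann surface with a conformal metric and $\partial\Sigma\ne\emptyset$. Let $G$ be a compact connected Lie group with an Ad-invariant inner product on its Lie algebra $\mathfrak g$. Suppose $G$ acts isometrically on a closed Riemannian manifold $F$ and preserves a closed submanifold $K$. For a principal $G$-bundle $\mathcal P$ over $\Sigma$, put $\mathcal F=\mathcal P\times_GF$ and $\mathcal K=\mathcal P\times_GK$, and fix a smooth gauge invariant potential $\mu$ on $\mathcal F$.

Write $\mathscr A$ for the smooth connections on $\mathcal P$, and $\mathscr S_K$ for the smooth sections of $\mathcal F$ that map $\partial\Sigma$ into $\mathcal K$. For $\alpha\ge1$ set
$$
\mathcal L_\alpha(A,\phi)=\int_\Sigma(1+|\nabla_A\phi|^2)^\alpha+|F_A|^2+|\mu(\phi)|^2 .
$$

**Definition.** A smooth *α-YMH field* is a critical point of $\mathcal L_\alpha$ on $\mathscr A\times\mathscr S_K$. When $\alpha=1$ it is called a *YMH field*.

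With $\nu$ the outer normal, such fields satisfy the natural boundary condition
$$
\iota_\nu\nabla_A\phi\perp T_\phi\mathcal K^v,\qquad \iota_\nu F_A=0, \tag{$\mathcal N$}
$$
where $T\mathcal K^v$ is the vertical tangent bundle.

The limit $\alpha\to1$ was studied for maps by Sacks–Uhlenbeck [12], and with a free boundary by Fraser [5]; see Gao–Zhu [6] for recent work on the necks. Song [14] treated YMH fields on closed surfaces. The following is the main theorem of Ai–Song–Zhu [2, Thm. C].

**Theorem 1.** *There are constants $\alpha_0>1$ and $\epsilon_0>0$, depending only on $F$, $K$ and the action of $G$, with the following property. Let $(A_n,\phi_n)$ be smooth $\alpha_n$-YMH fields with $1\le\alpha_n<\alpha_0$, $\alpha_n\to1$ and $\mathcal L_{\alpha_n}(A_n,\phi_n)\le\Lambda$. Then the blow-up set*
$$
\mathcal S=\Big\{x\in\Sigma:\ \lim_{r\to0}\liminf_{n\to\infty}\int_{U_r(x)}|\nabla_{A_n}\phi_n|^2\ge\epsilon_0\Big\},
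$$
*where $U_r(x)$ is the geodesic ball, is finite. For a subsequence, whose blow-up set is again denoted by $\mathcal S$, the following hold.*

1. *There are smooth gauge transformations $g_n$ and a YMH field $(A_\infty,\phi_\infty)$, smooth on all of $\Sigma$ and satisfying $(\mathcal N)$, such that*
$$
g_n^*A_n\to A_\infty\ \text{ in } C^0(\Sigma)\cap C^\infty_{\rm loc}(\Sigma\setminus\mathcal S),\qquad g_n^*\phi_n\to\phi_\infty\ \text{ in } C^\infty_{\rm loc}(\Sigma\setminus\mathcal S).
$$
2. *At each point of $\mathcal S\cap\partial\Sigma$, rescaling produces a non-constant harmonic sphere in $F$ or a non-constant harmonic disc with free boundary on $K$. At each interior point of $\mathcal S$ it produces a non-constant harmonic sphere.*

*Remark.* Passing to a subsequence can only enlarge $\mathcal S$. In (1) the enlarged set is meant, as the proof in [2] also requires. Assertion (2) then covers the original set as well. Since the fields are smooth by hypothesis, the regularity Theorems A and B of [2] play no role here.

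The proof in [2] uses the Coulomb gauges of Uhlenbeck [16] and Marini [9], Fermi coordinates on $F$, the boundary estimate of Sharp–Zhu [13], and a second set of estimates for the rescaled coupled system. It quotes the removal of singularities from Jost–Liu–Zhu [7], who derive it from an extension of Rivière's regularity theory [11]. Later work on closed surfaces [1] also starts from the Coulomb gauge. We replace these tools by three observations.

- On a surface, the equation for $A$ prescribes the whole covariant gradient of $*F_A$. The explicit axial gauge therefore gives enough control of $A$ (Lemma 2.1).
- On the boundary, the part of $\partial u/\partial z$ tangent to $K$ is real and the normal part is imaginary, where $u$ is the section in this gauge. One linear estimate thus covers interior and boundary points, with no localization in the target (Lemma 3.1).
- An explicit test field tangent to $K$ gives energy decay at an isolated singularity (Lemma 3.4).

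Several ingredients have earlier sources. The axial gauge is classical, and Chen–Song [3] use its cylindrical version for YMH fields alongside the Coulomb gauge. Da Lio–Rivière [4] use a similar splitting into tangential and normal parts for half-harmonic maps. The absorption in Lemma 3.2, the plan of Lemma 3.4 and the extraction of bubbles follow Sacks–Uhlenbeck [12]. The Pohozaev identity with a tension term appears in Lin–Wang [8] and, at a free boundary, in [7]. The gluing of gauges is an averaging variant of the patching in [16].

Section 2 treats the connection and Section 3 the section. Theorem 1 is proved in Section 4, and the linear estimate is in Appendix A. We write $L_k^p$ for the Sobolev space with $k$ derivatives in $L^p$. Local spaces and cutoff functions extend up to $\partial\Sigma$.

## 2. The α-YMH functional

### 2.1. The equations in axial gauge

By Moore–Schlafly [10], a compact Riemannian manifold with an isometric action of a compact Lie group embeds isometrically and equivariantly in an orthogonal representation. Adding a faithful summand, we assume $F\subset\mathbb R^l$ and $G\subset \mathrm O(l)$.

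Every principal $G$-bundle over $\Sigma$ is trivial, because $G$ is connected and $\Sigma$ is homotopy equivalent to a graph. So $A$ is a $\mathfrak g$-valued 1-form, $\phi$ is a map into $F$, and a $G$-valued map $s$ acts by
$$s^*(A,\phi)=(s^{-1}ds+s^{-1}As,\ s^{-1}\phi).$$
The function $W=\frac12|\mu|^2$ on $\Sigma\times F$ is $G$-invariant.

A *box* is an open subset of $\Sigma$ of the form $Q=(-r,r)^2$ or $Q=(-r,r)\times[0,r)$ in a conformal chart containing $\overline Q$. Put $\partial^0Q=Q\cap\partial\Sigma$ and write the metric as $\lambda(dx_1^2+dx_2^2)$. Norms on $Q$ are Euclidean.

Solve $\partial_1s=-A_1s$ along $x_2=0$ with $s(0)=1$, and then $\partial_2s=-A_2s$ along vertical lines. This gives a smooth map $s:\overline Q\to G$, the *axial gauge*, for which
$$s^*(A,\phi)=(a\,dx_1,u),\qquad a(x_1,0)=0.$$
The curvature function $f=*F_{a\,dx_1}$ equals $-\lambda^{-1}\partial_2a$. Hence
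$$
a=-I(\lambda f),\qquad\text{where } (Iv)(x_1,x_2)=\int_0^{x_2}v(x_1,t)\,dt. \tag{2.1}
$$
Since $\partial_1I=I\partial_1$ and $\partial_2I=\mathrm{id}$, the operator $I$ is bounded on every $L^p_k(Q)$. The same holds on smaller concentric boxes.

Put $D_1=\partial_1+a$, $D_2=\partial_2$ and $\Upsilon=\alpha(1+\lambda^{-1}|Du|^2)^{\alpha-1}$. Define $J(u,v)\in\mathfrak g$ by $\langle J(u,v),\xi\rangle=\langle v,\xi u\rangle$ for $\xi\in\mathfrak g$. Varying the connection gives $f=0$ on $\partial^0Q$ and
$$
\partial_1f+[a,f]=\Upsilon J(u,D_2u),\qquad \partial_2f=-\Upsilon J(u,D_1u). \tag{2.2}
$$
Varying the section gives
$$
u\in K,\quad \partial_2u\perp T_uK\qquad\text{on }\partial^0Q, \tag{2.3}
$$
and $\sum_i(D_i(\Upsilon D_iu))^\top=\lambda\nabla W$. Here $\top$ is the projection onto $T_uF$ and $\nabla W$ is the gradient along $F$. Divide this equation by $\Upsilon$ and expand. With $\Gamma$ the second fundamental form of $F$, we get
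$$
\Delta u=\Gamma(u)(du,du)+(\alpha-1)\,b\cdot\nabla^2u+h, \tag{2.4}
$$
where
$$
b\cdot\nabla^2u=-2\sum_{i,j}\frac{\langle\partial_i\partial_ju,D_ju\rangle}{\lambda+|Du|^2}D_iu,
$$
$$
h=\frac\lambda\Upsilon\nabla W-\big(2a\,\partial_1u+(\partial_1a)u+a^2u\big)^\top-(\alpha-1)\sum_i\frac{2\langle\partial_i(au),D_1u\rangle-|Du|^2\partial_i\log\lambda}{\lambda+|Du|^2}D_iu .
$$
Thus $b$ and $h$ are smooth functions of $(\alpha,x,a,da,u,du)$. For bounded $a$ and $1\le\alpha\le\frac32$,
$$
|b\cdot\nabla^2u|\le2|\nabla^2u|,\qquad |h|\le C(1+|da|+|du|). \tag{2.5}
$$

### 2.2. Estimates for the connection

**Lemma 2.1.** *Let $1\le\alpha\le\frac32$, and let $(a,f,u)$ come from a smooth α-YMH field with $\mathcal L_\alpha\le\Lambda$. Then, on $Q$,*
$$
\|a\|_{C^{1/3}}+\|a\|_{L_1^{3/2}}+\|f\|_{L_1^{3/2}}+\|du\|_{L^2}+\|h\|_{L^{3/2}}\le C, \tag{2.6}
$$
*and on every concentric box $Q'\subseteq Q$,*
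$$
\|a\|_{L_1^3(Q')}+\|f\|_{L_1^3(Q')}+\|h\|_{L^3(Q')}\le C\big(1+\|du\|_{L^6(Q')}^2\big). \tag{2.7}
$$
*The constant depends only on $Q$, $\Lambda$ and the fixed data. Estimate (2.7) also holds for non-smooth solutions of (2.1)–(2.2) that satisfy (2.6).*

*Proof.* The right-hand sides of (2.2) are at most $C(1+|Du|)^{2\alpha-1}$. They are bounded in $L^{3/2}$, because $\frac32(2\alpha-1)\le2\alpha$. Since $\langle[a,f],f\rangle=0$, the same bound holds for $d|f|$. Together with $\|f\|_{L^2}\le C$ and $L_1^{3/2}\subset L^6$, this bounds $f$ in $L^6$.

By (2.1), $a$ is bounded in $L^6$, so $[a,f]$ is bounded in $L^3$. Now (2.2) bounds $f$ in $L_1^{3/2}$, and (2.1) does the same for $a$.

Put $v=\lambda f$. Along a horizontal segment of length $\delta$, the function $a=-Iv$ changes by at most the integral of $|\partial_1v|$ over a vertical strip of width $\delta$. Along a vertical segment it changes by at most the integral of $C(|v|+|\partial_1v|)$ over a horizontal strip of width $\delta$, because
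$$\sup_{x_1}|v|\le C\int(|v|+|\partial_1v|)\,dx_1.$$
By Hölder's inequality both changes are at most $C\delta^{1/3}$. As $a(0)=0$, this is the $C^{1/3}$ bound. The bound for $du$ follows from $|du|\le|Du|+C$, and the bound for $h$ from (2.5).

Finally, (2.2) and (2.6) give $|df|\le C(1+|du|^2+|f|)$ and $\|f\|_{L^6}\le C$. With (2.1) and (2.5), this proves (2.7). ∎

## 3. The main estimates

In this section $U$ is an open subset of $\mathbb R^2$ or of $\mathbb H=\{x_2\ge0\}$. In the second case (2.3) is imposed on $\partial^0U=U\cap\partial\mathbb H$, and in the first it is empty. The letter $\eta$ denotes a nonnegative function in $C_c^\infty(U)$.

Fix a smooth map $\pi:\mathbb R^l\to\mathbb R^l$ that agrees near $K$ with the nearest point projection onto $K$. For $y\in K$, the differential $d\pi(y)$ is the orthogonal projection onto $T_yK$.

### 3.1. ε-regularity estimates

Write $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. For $y\in\mathbb R^l$ define
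$$R(y)=\big(d\pi(y),\ i(1-d\pi(y))\big):\mathbb C^l\to\mathbb C^l\times\mathbb C^l.$$

**Lemma 3.1.** *Let $u\in L^q_{2,\rm loc}(U,F)$, for some $q>1$, satisfy (2.3). For $k\ge0$ and $1<p<\infty$,*
$$
\|\nabla(\eta\,du)\|_{L_k^p}\le C_{k,p}\big\|\eta R(u)\Delta u+4\,\bar\partial\big(\eta R(u)\big)\,\partial u\big\|_{L_k^p}, \tag{3.1}
$$
*and the left side is finite whenever the right side is. In particular, with $C=C(p,F,K)$,*
$$
\|\nabla(\eta\,du)\|_{L^p}\le C\big\|\eta|\Delta u|+\eta|du|^2+|d\eta||du|\big\|_{L^p}. \tag{3.2}
$$

*Proof.* The map $v=(v',v'')=\eta R(u)\partial u$ belongs to $L_1^1$, since $du\in L^2_{\rm loc}$. On $\partial^0U$ the vector $\partial_1u$ is tangent to $K$ and $\partial_2u$ is normal to $K$. So $v=\frac\eta2(\partial_1u,\partial_2u)$ is real there. The expression on the right of (3.1) is $4\bar\partial v$, and $\eta\,\partial u=v'-iv''$. Apply Lemma A.1 to $v$. ∎

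**Lemma 3.2 (ε-regularity).** *There are $\alpha_0\in(1,\frac32)$, $\epsilon_0>0$ and $C$, depending only on $K\subset F\subset\mathbb R^l$, with the following property. Let $p\in\{\frac32,3\}$ and $h\in L^p_{\rm loc}(U)$. Let $u\in L^p_{2,\rm loc}(U,F)$ satisfy (2.3) and*
$$|\Delta u-\Gamma(u)(du,du)|\le2(\alpha_0-1)|\nabla^2u|+|h|.$$
*Then*
$$
\|\nabla(\eta\,du)\|_{L^p}\le C\big\|\eta|du|^2+\eta|h|+|d\eta||du|\big\|_{L^p}. \tag{3.3}
$$
*If also $\int_U|du|^2\le3\epsilon_0$, then*
$$
\|\nabla(\eta\,du)\|_{L^{3/2}}\le C\big\|\eta|h|+|d\eta||du|\big\|_{L^{3/2}}. \tag{3.4}
$$

*Proof.* Insert the hypothesis in (3.2) and use $\eta|\nabla^2u|\le|\nabla(\eta\,du)|+|d\eta||du|$. For $\alpha_0-1$ small, the second order term is absorbed on the left, giving (3.3). The Hölder and Sobolev inequalities give
$$
\big\|\eta|du|^2\big\|_{L^{3/2}}\le\|du\|_{L^2(U)}\|\eta\,du\|_{L^6}\le C\sqrt{\epsilon_0}\,\|\nabla(\eta\,du)\|_{L^{3/2}}.
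$$
For $\epsilon_0$ small, this term is absorbed too. ∎

These are the constants $\alpha_0$ and $\epsilon_0$ of Theorem 1.

**Lemma 3.3.** *Let $Q$ be a box.*

1. *Let $(a_n,f_n,u_n)$ come from a sequence as in Theorem 1. If $u_n$ is bounded in $L^{3/2}_{2,\rm loc}(Q)$, then $(a_n,u_n)$ is bounded in $C^k_{\rm loc}(Q)$ for every $k$.*
2. *Let $(a,f,u)$ solve (2.1)–(2.4) almost everywhere with $\alpha=1$. If (2.6) holds and $u\in L^{3/2}_{2,\rm loc}(Q,F)$, then $(a,u)$ is smooth on $Q$.*

*Proof.* All norms are taken on smaller concentric boxes, and we omit the index $n$. In case (2), "bounded in" means "belongs to". We show by induction that $du$, $a$ and $f$ are bounded in $L_k^3$ for all $k\ge1$.

Since $du$ is bounded in $L^6$, (2.7) bounds $a$ and $f$ in $L_1^3$ and $h$ in $L^3$. With $p=3$, estimate (3.3) in case (1), or (3.2) in case (2), then bounds $du$ in $L_1^3$.

Assume the claim for some $k\ge1$. The space $L_k^3\subset C^0$ is an algebra, and composition with a smooth function preserves its bounded sets. So (2.2) bounds $f$ in $L^3_{k+1}$, and (2.1) does the same for $a$. Hence $b$, $h$ and $\Gamma(u)(du,du)$ are bounded in $L_k^3$.

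In case (2), (2.4) and (3.1) now give $du\in L^3_{k+1}$. In case (1) they give
$$
\|\nabla(\eta\,du)\|_{L_k^3}\le C_k(\alpha_n-1)\|\nabla(\eta\,du)\|_{L_k^3}+C_k .
$$
The first term on the right is absorbed for all but finitely many $n$. The remaining fields are smooth, so they do not affect boundedness. ∎

### 3.2. Removal of singularities

**Lemma 3.4.** *Let $B$ be the open unit disc or its intersection with $\mathbb H$. Let $u\in L^{3/2}_{2,\rm loc}(B\setminus\{0\},F)$ have finite energy and satisfy (2.3) and*
$$\Delta u=\Gamma(u)(du,du)+h,\qquad h\in L^{3/2}(B).$$
*Then $u\in L^{3/2}_{2,\rm loc}(B)$.*

*Proof.* Use the conformal coordinates $x=e^{-t+i\theta}$, where $\theta$ ranges over $\Theta=\mathbb R/2\pi\mathbb Z$ or $\Theta=[0,\pi]$. In these coordinates the equation holds with $\tilde h=e^{-2t}h$ in place of $h$. Put
$$
Z_t=[t,t+1]\times\Theta,\qquad \rho(t)=\int_\Theta(|u_t|^2+|u_\theta|^2)\,d\theta,\qquad E(t)=\int_t^\infty\rho .
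$$
A change of variables gives $\|\tilde h\|_{L^{3/2}(Z_t)}\le Ce^{-2t/3}$. For large $t$, apply (3.4) to $u(e^{-t}\,\cdot)$ on $\{e^{-2}<|x|<e\}$ with a fixed cutoff. This yields
$$
\|du\|_{L_1^{3/2}(Z_t)}\le C\big(E(t-1)^{1/2}+e^{-2t/3}\big)\longrightarrow0. \tag{3.5}
$$
Hence $du$ tends to zero in $L^3(Z_t)$, and $|du|^2$ tends to zero in $L_1^1(Z_t)$. In particular $\rho$ is continuous and $\rho(t)\to0$.

**Step 1. The angular energy controls the energy.** Since $\Gamma(u)$ is normal to $F$,
$$
\partial_t(|u_t|^2-|u_\theta|^2)+2\partial_\theta\langle u_t,u_\theta\rangle=2\langle\tilde h,u_t\rangle .
$$
By (2.3), $\langle u_t,u_\theta\rangle=0$ on $\partial\Theta$. Integrate over $[t,\infty)\times\Theta$, and estimate the right side on each $Z_{t+j}$ by $2\|\tilde h\|_{L^{3/2}}\|du\|_{L^3}$. This gives
$$
\rho(t)\le2\int_\Theta|u_\theta|^2d\theta+Ce^{-2t/3}. \tag{3.6}
$$

**Step 2. Energy decay.** Let $\bar u(t)$ be the mean of $u$ over $\Theta$, and define
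$$
\psi=u-\pi(u)+d\pi(u)(u-\bar u).
$$
For the full disc, replace the map $\pi$ by the identity. For the half disc, $\psi\in T_uK$ on $\partial\Theta$, so $\langle u_\theta,\psi\rangle=0$ there.

The oscillation of $u(t,\cdot)$ is at most $C\sqrt\rho$. In both cases $\pi$ fixes $u(t,0)$, and its differential there is an orthogonal projection. Therefore
$$
|\psi|\le C\sqrt\rho,\qquad \|d\pi(u)\|_{\rm op}\le1+C\sqrt\rho .
$$
Differentiating $\psi$ gives
$$
d\psi=du-d\pi(u)\,\bar u_t\,dt+O(\sqrt\rho\,|du|).
$$
Since $|\bar u_t|\int_\Theta|u_t|\le\int_\Theta|u_t|^2$, it follows that
$$
\int_\Theta\langle du,d\psi\rangle\,d\theta\ge\int_\Theta|u_\theta|^2d\theta-C\rho^{3/2}. \tag{3.7}
$$
We also have
$$
\Big|\int_\Theta\langle u_t,\psi\rangle\Big|\le C\rho,\qquad \Big|\int_\Theta\langle\Delta u,\psi\rangle\Big|\le C\rho^{3/2}+C\int_\Theta|\tilde h|.
$$
Integrate $\langle du,d\psi\rangle$ by parts over $[T,T']\times\Theta$ and let $T'\to\infty$. The sides contribute nothing, so (3.6) and (3.7) give
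$$
E(T)\le C\rho(T)+C\int_T^\infty\rho^{3/2}+Ce^{-2T/3}.
$$
For large $T$ the integral is absorbed on the left, because $\rho\to0$. Thus $E\le M(-E'+e^{-2T/3})$ for some $M\ge3$. This means $(e^{T/M}E)'\le e^{-T/3}$, so $E(T)\le Ce^{-T/M}$. By (3.5), there is $\gamma>0$ with
$$\|du\|_{L_1^{3/2}(Z_t)}\le Ce^{-\gamma t}.$$

**Step 3. Integrability.** Return to the coordinates $x$. For $1<p\le\frac32$, the integral of $|\nabla^2u|^p$ over $\{e^{-t-1}<|x|<e^{-t}\}$ is at most $Ce^{(2p-2-\gamma p)t}$. This is summable over integers $t$ when $p$ is close to 1. Almost every line parallel to an axis misses the origin, so weak derivatives on $B\setminus\{0\}$ that are integrable near the origin are weak derivatives on $B$. Hence $u\in L^p_{2,\rm loc}(B)$ for some $p>1$, and $du\in L^s_{\rm loc}(B)$ for some $s>2$.

Whenever $du\in L^s_{\rm loc}$ with $2<s\le3$, estimate (3.2) gives
$$
du\in L^{s/2}_{1,\rm loc}\subset L^{s'}_{\rm loc},\qquad \tfrac12-\tfrac1{s'}=2\big(\tfrac12-\tfrac1s\big).
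$$
After finitely many steps we may take $s=3$, which proves the lemma. ∎

## 4. Convergence and blow-up

*Proof of Theorem 1.*

**Step 1. The blow-up set.** Adding the energies of disjoint balls shows that $\#\mathcal S\le\Lambda/\epsilon_0$, and the same holds for every subsequence. Pass to a subsequence for which the measures $|\nabla_{A_n}\phi_n|^2\,d\mathrm{vol}$ converge weakly. Then $\mathcal S$ is the set of atoms of the limit with mass at least $\epsilon_0$, and further subsequences do not change it. Every point outside $\mathcal S$ has a neighborhood with energy less than $\epsilon_0$ for all large $n$.

**Step 2. Convergence on a box.** Let $(a_n,f_n,u_n)$ be the fields in axial gauge on a box $Q$. By (2.6), $|du_n|^2\le2|Du_n|^2+C$. So each point of $Q\setminus\mathcal S$ has a neighborhood on which $\int|du_n|^2\le3\epsilon_0$ for large $n$. By (3.4) and (2.6), $u_n$ is bounded in $L^{3/2}_{2,\rm loc}(Q\setminus\mathcal S)$. Along a subsequence:

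- $(a_n,f_n)\to(a,f)$ weakly in $L_1^{3/2}(Q)$, and $a_n\to a$ uniformly on $Q$;
- $u_n\to u$ weakly in $L_1^2(Q)$ and in $L^{3/2}_{2,\rm loc}(Q\setminus\mathcal S)$;
- $u_n\to u$ strongly in $L^4_{1,\rm loc}(Q\setminus\mathcal S)$, hence locally uniformly there.

Locally on $Q\setminus\mathcal S$, the terms of (2.4) with a factor $\alpha_n-1$ tend to zero in $L^{3/2}$. Also $\Upsilon_n\to1$ in measure and $1\le\Upsilon_n\le C(1+|du_n|)$. Since $h$ is affine in $da$, the limit solves (2.1), (2.2) and (2.4) with $\alpha=1$ almost everywhere. It satisfies (2.6) by lower semicontinuity. It satisfies (2.3) and $f|_{\partial^0Q}=0$ by compactness of the trace.

Lemma 3.4, applied at each point of $\mathcal S\cap Q$, gives $u\in L^{3/2}_{2,\rm loc}(Q)$. By Lemma 3.3(2), $(a\,dx_1,u)$ is a smooth solution of the YMH equations and $(\mathcal N)$ on all of $Q$. If $Q\cap\mathcal S=\emptyset$, then Lemma 3.3(1) shows that the convergence is in $C^\infty_{\rm loc}(Q)$.

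**Step 3. Gluing the gauges.** Choose countably many boxes $Q_i$: one centered at each point of $\mathcal S$, and others, called *regular*, whose union is $\Sigma\setminus\mathcal S$. Let $s_i^n$ be the axial gauge of $A_n$ on $Q_i$, and put $A_i^n=(s_i^n)^*A_n$. After taking a diagonal subsequence, Step 2 holds on every $Q_i$.

The transition maps $\tau_{ij}^n=(s_i^n)^{-1}s_j^n$ satisfy
$$
d\tau_{ij}^n=\tau_{ij}^nA_j^n-A_i^n\tau_{ij}^n .
$$
By this equation and the Arzelà–Ascoli theorem, along a further subsequence $\tau_{ij}^n\to\tau_{ij}$ in $C^1_{\rm loc}(Q_i\cap Q_j)$. The convergence is in $C^\infty_{\rm loc}$ when both boxes are regular. Every $\tau_{ij}$ is smooth, because it solves the limit equation, whose coefficients are smooth.

The cocycle $(\tau_{ij})$ defines a principal $G$-bundle over $\Sigma$, which is trivial. So $\tau_{ij}=\sigma_i^{-1}\sigma_j$ for smooth maps $\sigma_i:Q_i\to G$. Replace $s_i^n$ by $s_i^n\sigma_i^{-1}$. All local convergence is preserved, and now $\tau_{ij}^n\to1$. The local limits therefore agree on overlaps and define a smooth YMH field $(A_\infty,\phi_\infty)$ on $\Sigma$.

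Let $\Pi$ be the nearest point projection onto $G$ from a tubular neighborhood in $\mathbb R^{l\times l}$. It commutes with left multiplication by $G$. For $m\ge1$ let $\Sigma_m=\{x:\operatorname{dist}(x,\mathcal S)\ge1/m\}$. Choose a finite partition of unity $(\chi_i)$ subordinate to $(Q_i)$ such that $\operatorname{supp}\chi_i$ misses $\Sigma_m$ whenever $Q_i$ is not regular. Set
$$
g_{n,m}=\Pi\Big(\sum_i\chi_is_i^n\Big),\qquad\text{so that}\qquad g_{n,m}=s_j^n\,\Pi\Big(\sum_i\chi_i\tau_{ji}^n\Big)\ \text{ on }Q_j .
$$
As $n\to\infty$, the last sum tends to $1$ in $C^1_{\rm loc}(Q_j)$. If $Q_j$ is regular, it does so smoothly near each point of $Q_j\cap\Sigma_m$. Since $\Sigma$ is compact, $g_{n,m}$ is a well-defined smooth gauge transformation for large $n$. Moreover, for all $n$ beyond some $n_m$,
$$
\|g_{n,m}^*A_n-A_\infty\|_{C^0(\Sigma)}+\|g_{n,m}^*(A_n,\phi_n)-(A_\infty,\phi_\infty)\|_{C^m(\Sigma_m)}\le\frac1m .
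$$
Take $n_m$ strictly increasing and put $g_n=g_{n,m}$ for $n_m\le n<n_{m+1}$. This proves (1).

**Step 4. Bubbles.** Let $Q$ be a box centered at a point of $\mathcal S$, with no other point of $\mathcal S$ in $\overline Q$. In axial gauge, choose $z_n\in\overline Q$ and $r_n$ with
$$1/r_n=\max_{\overline Q}|du_n|=|du_n|(z_n).$$
By (2.6), $|du_n|$ differs from the gauge invariant quantity $|Du_n|$ by a bounded amount. So concentration of energy forces $r_n\to0$, and (1) forces $z_n\to0$.

Pass to a subsequence along which $\operatorname{dist}(z_n,\partial\Sigma)/r_n$ either tends to infinity or stays bounded. The second case occurs only at boundary points. Let $y_n=z_n$ in the first case, and let $y_n$ be the vertical projection of $z_n$ onto $\partial^0Q$ in the second.

The domains of $w_n(z)=u_n(y_n+r_nz)$ exhaust $\mathbb R^2$ or $\mathbb H$, respectively. We have $|dw_n|\le1$, with equality along a bounded sequence of points. The maps $w_n$ satisfy (2.3) and
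$$
|\Delta w_n-\Gamma(w_n)(dw_n,dw_n)|\le2(\alpha_n-1)|\nabla^2w_n|+|\hat h_n|,\qquad \hat h_n(z)=r_n^2h_n(y_n+r_nz).
$$
Since $\|du_n\|_{L^6}^2\le(r_n^{-4}\|du_n\|_{L^2}^2)^{1/3}\le Cr_n^{-4/3}$, Lemma 2.1 gives
$$
\|\hat h_n\|_{L^3}=r_n^{4/3}\|h_n\|_{L^3}\le C,\qquad \|\hat h_n\|_{L^{3/2}}=r_n^{2/3}\|h_n\|_{L^{3/2}}\to0 .
$$
By (3.3) with $p=3$, the sequence $w_n$ is bounded in $L^3_{2,\rm loc}$. A subsequence therefore converges in $C^1_{\rm loc}$ to a non-constant map $w\in L^3_{2,\rm loc}$. This map has finite energy, solves $\Delta w=\Gamma(w)(dw,dw)$, and satisfies (2.3).

Lemma 3.4, applied to $w(-1/z)$, shows that $w$ is of class $L_2^{3/2}$ at infinity. By Lemma 3.3(2) for the trivial group and $\mu=0$, it is smooth everywhere. Thus $w$ is a harmonic map on the sphere $\mathbb R^2\cup\{\infty\}$, or on the closed disc $\mathbb H\cup\{\infty\}$ with free boundary on $K$. Repeating this at the finitely many points of $\mathcal S$ proves (2). ∎

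## Appendix A. The linear estimate

We use the Calderón–Zygmund inequality in the following form [15, Ch. III, §1.3]:
$$
\|\nabla v\|_{L^p}\le C_p\|\bar\partial v\|_{L^p}\qquad\text{for } v\in C_c^\infty(\mathbb R^2,\mathbb C),\quad 1<p<\infty. \tag{A.1}
$$

**Lemma A.1.** *Let $v$ be a compactly supported $\mathbb C^N$-valued map of class $L_1^1$, defined either on $\mathbb R^2$, or on $\mathbb H$ with real trace on $\partial\mathbb H$. If $\bar\partial v\in L_k^p$, where $k\ge0$ and $1<p<\infty$, then $\nabla v\in L_k^p$ and*
$$\|\nabla v\|_{L_k^p}\le C_{k,p}\|\bar\partial v\|_{L_k^p}.$$

*Proof.* Let $k=0$. On $\mathbb H$, extend $v$ by $v(\bar z)=\overline{v(z)}$. The traces match, so the extension lies in $L_1^1(\mathbb R^2)$, and $|\bar\partial v|$ is even in $x_2$. In both cases, apply (A.1) to mollifications of $v$ and pass to the limit.

For $k\ge1$, apply the case $k-1$ to the difference quotients of $v$ in $x_1$, which again have real trace. This bounds $\partial_1\nabla v$ in $L^p_{k-1}$. The remaining derivative $\partial_2^{k+1}v$ is bounded by differentiating $\partial_2v=i\partial_1v-2i\bar\partial v$. ∎
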